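\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\HH}{\widetilde{H}}
\DeclareMathOperator{\lk}{link}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}

\begin{document}
\title{On the Number of Edges of Acyclic Flag Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for all $n$ and $r$, the largest number of edges of an $r$-dimensional flag complex on $n$ vertices without top homology, and we classify the extremal complexes. This answers a question of Blumer and proves Weigel's Tur\'an-type inequality for all Koszul Bestvina--Brady Lie algebras.
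\end{abstract}

\section{Introduction}

Face numbers of flag complexes are a meeting point of extremal graph theory, topology and the theory of Koszul algebras. The basic result is Tur\'an's theorem \cite{Tu}: a flag complex of dimension less than $r$ on $m$ vertices has at most $t_r(m)$ edges, where $t_r(m)$ is the number of edges of the complete $r$-partite graph on $m$ vertices with parts as equal as possible. Much is also known about the higher face numbers \cite{Fr}, and about how many faces a flag complex needs in order to carry a given amount of homology (see \cite{CN,BeBo}). We are concerned with the opposite problem, namely how many edges force homology to appear.

The face numbers of a flag complex are the Betti numbers of the corresponding right-angled Artin Lie algebra, whose enveloping algebra is Koszul. Weigel asked whether Tur\'an's theorem is a consequence of Koszulness alone \cite[Question 2]{We}:

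\begin{question}[Weigel]\label{weigel}
Let $U$ be a Koszul $K$-algebra of cohomological dimension $r$, and set $b_i=\dim_K\Ext^{i}_U(K,K)$. Is it true that
\begin{equation}\label{eqweigel}
b_2\le \frac{r-1}{2r}\,b_1^2\,?
\end{equation}
\end{question}

\noindent He gave a positive answer for $r\le 2$ in \cite[Corollary 2.12]{We}. The answer is also positive whenever the polynomial $\sum b_it^i$ has only real roots, see \cite{Bl2}. A natural test case is given by the Lie algebras of the groups of Bestvina and Brady \cite{BB}, which are Koszul exactly when the defining flag complex is acyclic. For this family Blumer put the problem in the following form \cite[Question 3.5]{Bl3}:

\begin{question}[Blumer]\label{blumer}
Let $\D$ be an $r$-dimensional flag complex with $n$ vertices and $e$ edges, which is acyclic over some field. Is it true that
\begin{equation}\label{eqblumer}
r\,(n^2-2e-1)\ge (n-1)^2\,?
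\end{equation}
\end{question}

\noindent This was known for $r\le 2$, by Weigel's result, and for $n\le 8$, by a computer search (see \cite[Remark 3.6 and Proposition 3.7]{Bl3}). Tur\'an's theorem only gives $e\le t_{r+1}(n)$, which for fixed $r$ misses \eqref{eqblumer} by a term of order $n^2$.

We will answer Question \ref{blumer} affirmatively. Section 2 contains the notation and a lemma on links. In Section 3 we prove an exact bound, for which only the top homology group has to vanish (Theorem \ref{main}). For all $n,r\ge 1$ and every field $K$ it gives
\[
\max\left\{ f_1(\D)\ :\
\begin{array}{c}
\hbox{$\D$ is a flag complex on $n$ vertices,}\\
\hbox{$\dim\D\le r$ and $\HH_r(\D;K)=0$}
\end{array}
\right\}= t_r(n-1)+n-1 .
\]
For $r=1$ this is the bound on the number of edges of a forest, and for cones it is Tur\'an's theorem. For nerves of families of boxes in $\mathbb{R}^r$ it is a case of a theorem of Eckhoff \cite{Ec}.

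In Section 4 we show that the maximum is attained precisely by the joins of a tree with $r-1$ discrete sets, all of suitable sizes (Theorem \ref{extremal}).

In Section 5 we return to Koszul algebras and deduce \eqref{eqblumer}, together with its cases of equality (Corollary \ref{answer}). We also prove \eqref{eqweigel} for Bloch--Kato Lie algebras over any field (Proposition \ref{bk}), as conjectured in \cite[Conjecture 3.14]{Bl2}. We do not decide Question \ref{weigel} for arbitrary Koszul algebras.

The last section collects consequences for top Betti numbers, edge ideals and families of convex sets.

\section{Preliminaries}

Throughout, $K$ is a field and all simplicial complexes are finite. For background on simplicial complexes and Stanley--Reisner rings see the book of Bruns and Herzog \cite{BH}.

Let $\D$ be a simplicial complex with vertex set $V$. We write $f_i=f_i(\D)$ for the number of its $i$-faces, that is, of its faces with $i+1$ vertices. For $W\subseteq V$, the \emph{restriction} $\D_W$ consists of the faces contained in $W$. For a vertex $v$ we set $\D\setminus v=\D_{V\setminus\{v\}}$ and
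\[\lk_\D v=\{F\in\D\setminus v~:~F\cup\{v\}\in\D\}.\]
The \emph{join} $\D*\G$ of two complexes on disjoint vertex sets consists of all the unions of a face of $\D$ with a face of $\G$. A \emph{discrete set} is a complex without edges. We allow the discrete set $\{\emptyset\}$, which has no vertices.

A complex is \emph{flag} if every set of vertices pairwise joined by edges is a face. A flag complex $\D$ is determined by its \emph{graph of nonedges} $G=G_\D$, which has vertex set $V$ and whose edges are the pairs that are not faces of $\D$. The faces of $\D$ are the independent sets of $G$, so the independence number of $G$ is $\alpha(G)=\dim\D+1$. Degrees, neighborhoods and cliques will always refer to $G$. We denote by $N(v)$ the set of neighbors of $v$, and we set $N[v]=N(v)\cup\{v\}$ and $N[F]=\bigcup_{v\in F}N[v]$. With this notation, $\lk_\D v$ is the restriction of $\D$ to $V\setminus N[v]$. The number of edges of $G$ contained in a set $U\subseteq V$ is denoted by $e(U)$.

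Homology is always reduced and has coefficients in $K$. A complex is \emph{acyclic} if all its homology groups vanish.

\begin{definition}
Let $r\ge 0$. A simplicial complex $\D$ is an \emph{$r$-forest} if $\dim\D\le r$ and $\HH_r(\D;K)=0$.
\end{definition}

In other words, an $r$-forest has dimension at most $r$ and carries no nonzero $r$-cycle. The $1$-forests are the forests of graph theory, and every acyclic complex of dimension at most $r$ is an $r$-forest. Unlike acyclicity, being an $r$-forest passes to subcomplexes.

The next lemma provides two ways of lowering $r$. The operation in its first part is a standard tool for independence complexes, see for instance Meshulam \cite{Me}.

\begin{lemma}\label{links}
Let $\D$ be a flag $r$-forest on $V$, with $r\ge 1$.
\begin{compactenum}
\item If $\{u,w\}$ is an edge of $G_\D$, then the restriction of $\D$ to $V\setminus(N[u]\cup N[w])$ is an $(r-1)$-forest.
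\item If $\D\setminus v$ is acyclic, then $\lk_\D v$ is an $(r-1)$-forest.
\end{compactenum}
\end{lemma}
\begin{proof}
Both complexes lie in the link of a vertex, so they have dimension at most $r-1$. Recall that if $z$ is a cycle in the link of a vertex $x$, then the cone $x*z$ is a chain of $\D$ with boundary $z$.

Suppose that $z$ is a nonzero $(r-1)$-cycle of the complex in question. In the first case $z$ lies in the links of both $u$ and $w$, so $u*z-w*z$ is a nonzero $r$-cycle of $\D$. In the second case $z$ is the boundary of a chain $c$ of $\D\setminus v$, so $v*z-c$ is a nonzero $r$-cycle of $\D$. Both conclusions are impossible.
\end{proof}

We end this section with some arithmetic. Let $m\ge 0$ and $r\ge 1$. An \emph{equitable partition} of $m$ is an expression $m=a_1+\ldots+a_r$, where the $a_i$ are nonnegative integers differing from each other by at most one. It is unique up to order, and we set
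\[t_r(m)=\sum_{i<j}a_ia_j,\qquad u_r(m)=\binom m2-t_r(m)=\sum_{i=1}^r\binom{a_i}{2}.\]
Explicitly,
\begin{equation}\label{u}
u_r(r\ell+b)=r\binom{\ell}{2}+b\ell\qquad\mbox{for }\ell\ge0\mbox{ and }0\le b\le r.
\end{equation}
If $n=r\ell+b+2$, with $\ell\ge 0$ and $0\le b<r$, then \eqref{u} yields the two identities
\begin{align}
u_r(n-1)-u_r(n-2)&=\ell,\label{step}\\
2u_r(n-1)&=n(\ell-1)+b(\ell+1)+2.\label{average}
\end{align}

\section{Edges of Flag Complexes without Top Homology}

The goal of this section is the upper bound announced in the introduction. We first describe the complexes which attain it.

\begin{example}\label{joins}
Let $n-1=a_1+\ldots+a_r$ be an equitable partition. Take any tree $T$ with $a_1+1$ vertices and, for $i=2,\ldots,r$, a discrete set $S_i$ with $a_i$ vertices. We call
\[\D=T*S_2*\ldots*S_r\]
a \emph{Tur\'an join of order $r$}. It is a flag complex on $n$ vertices of dimension at most $r$, and it is contractible because $T$ is. A tree with $a_1+1$ vertices has $a_1$ edges, so
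\[\sum_{i\ge 0}f_{i-1}(\D)\,t^i=(1+t)\prod_{i=1}^r(1+a_it).\]
In particular $f_1(\D)=t_r(n-1)+n-1$.
\end{example}

An acyclic flag complex need not have a free face, as a flag triangulation of the dunce hat shows. So we cannot argue by collapsing. Instead, we will show that a smallest counterexample has a regular graph of nonedges without large cliques. The following lemma produces a cycle in that situation. Its double count is the one behind Fajtlowicz's bound on the independence number \cite{Fa}.

\begin{lemma}\label{count}
Let $r\ge 1$ and $\ell\ge 4$, and let $\D$ be a flag complex of dimension at most $r$ on $n=r\ell+2$ vertices. Suppose that every vertex of $G_\D$ has degree at most $\ell-1$, and that $G_\D$ has no clique with $\ell-1$ vertices. Then $f_r\ge f_{r-1}>0$ and $\HH_r(\D;K)\neq 0$.
\end{lemma}
\begin{proof}
If a face $H$ has at most $r$ vertices, then $|N[H]|\le r\ell=n-2$, so $H$ can be enlarged in at least two ways. In particular $f_{r-1}>0$. For an $(r-1)$-face $H$ set
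\[X(H)=V\setminus N[H]\qquad\mbox{and}\qquad q(H)=|X(H)|.\]
Thus $q(H)$ is the number of $r$-faces containing $H$. The set $X(H)$ is a clique, since two nonadjacent vertices in it would form, together with $H$, a face of dimension $r+1$. Hence $2\le q(H)\le \ell-2$. From the identity
\[q(\ell-q)-(2\ell-4)=(q-2)(\ell-2-q)\]
we obtain
\begin{equation}\label{convex}
\frac{1}{q(H)}\le\frac{\ell-q(H)}{2\ell-4}.
\end{equation}

Now let $F$ be an $r$-face. As $F$ cannot be enlarged, the $r+1$ sets $N[v]$ with $v\in F$ cover $V$. The vertices which belong to $N[v]$ and to none of the other $r$ sets are exactly those of $X(F\setminus\{v\})$. All the remaining vertices are covered at least twice, so
\[(r+1)\ell\ \ge\ \sum_{v\in F}|N[v]|\ \ge\ 2n-\sum_{v\in F}q(F\setminus\{v\}).\]
It follows that
\[\sum_{v\in F}\bigl(\ell-q(F\setminus\{v\})\bigr)\le 2(r+1)\ell-2n=2\ell-4.\]
By \eqref{convex} we get $\sum_{v\in F}1/q(F\setminus\{v\})\le 1$. When we add these inequalities over all the $r$-faces, each $(r-1)$-face $H$ appears $q(H)$ times. Therefore
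\[f_{r-1}=\sum_{F}\sum_{v\in F}\frac{1}{q(F\setminus\{v\})}\le f_r.\]

Finally, the map $\partial_{r-1}$ of the augmented chain complex is nonzero, and its kernel contains the image of $\partial_r$. So $\partial_r$ has rank smaller than $f_{r-1}\le f_r$, and it is not injective.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $n,r\ge 1$ and let $\D$ be a flag $r$-forest on $n$ vertices. Then
\[f_1(\D)\le t_r(n-1)+n-1.\]
Equivalently, $G_\D$ has at least $u_r(n-1)$ edges.
\end{thm}
\begin{proof}
The two statements are equivalent because $\binom n2=\binom{n-1}{2}+n-1$. We use induction on $r$ and, for fixed $r$, on $n$. If $r=1$ the theorem says that a forest has at most $n-1$ edges, and if $n=1$ it is trivial. So let $r,n\ge2$, set $G=G_\D$, and assume by contradiction that
\[|E(G)|=u_r(n-1)-1-c\qquad\mbox{for some }c\ge 0.\]
Write $n=r\ell+b+2$, with $\ell\ge 0$ and $0\le b<r$.

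\medskip
{\it Claim 1. We have $\ell\ge 1$ and $n=r\ell+2$, and $G$ is regular of degree $\ell-1$.}\\
For every vertex $v$ the complex $\D\setminus v$ is a flag $r$-forest. So $|E(G)|-\deg v\ge u_r(n-2)$ by induction, and \eqref{step} gives
\[\deg v\le \ell-1-c.\]
In particular $\ell\ge 1$ and $n>2$. Adding over all the vertices and using \eqref{average}, we find
\[n(\ell-1)+b(\ell+1)-2c=2|E(G)|\le n(\ell-1-c),\]
that is, $b(\ell+1)+(n-2)c\le 0$. Hence $b=c=0$, and all the degrees are equal to $\ell-1$. This proves the claim, and it also shows that
\begin{equation}\label{size}
|E(G)|=r\binom{\ell}{2}+\ell-1.
\end{equation}

\medskip
{\it Claim 2. Let $\{u,w\}$ be an edge of $G$ and set $U=N[u]\cup N[w]$. Then $|U|\ge \ell+1$. If $|U|=\ell+1$, then $e(U)\ge\binom{\ell}{2}$.}\\
Set $W=V\setminus U$. By Lemma \ref{links} the complex $\D_W$ is a flag $(r-1)$-forest. So, if $W\neq\emptyset$, the induction on $r$ gives
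\begin{equation}\label{rest}
e(W)\ge u_{r-1}(|W|-1).
\end{equation}
Clearly $|U|\ge|N[u]|=\ell$. If $|U|=\ell$, then $|W|=(r-1)\ell+2$, and by Claim 1 and \eqref{u}
\[e(W)\le\frac{|W|(\ell-1)}{2}=(r-1)\binom{\ell}{2}+\ell-1=u_{r-1}(|W|-1)-1,\]
which contradicts \eqref{rest}. If $|U|=\ell+1$, then exactly $(\ell+1)(\ell-1)-e(U)$ edges of $G$ meet $U$. Subtracting this number from \eqref{size} we obtain
\[e(W)=(r-2)\binom{\ell}{2}+e(U).\]
This time $|W|-1=(r-1)\ell$, so \eqref{rest} reads $e(W)\ge(r-1)\binom{\ell}{2}$. The claim follows.

\medskip
{\it Claim 3. We have $\ell\ge5$.}\\
Recall that $r\ge 2$ and $\alpha(G)\le r+1$. If $\ell=1$, then $G$ has $r+2$ vertices and no edges, which is impossible. For $\ell\ge2$, Claim 2 shows that no connected component of $G$ is a complete graph. This excludes $\ell=2$. If $\ell=3$, then $G$ is a disjoint union of cycles of length at least $4$, so
\[\alpha(G)\ge\frac{2n}{5}=\frac{6r+4}{5}>r+1.\]
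If $\ell=4$, then $G$ is a cubic graph without complete components. By Brooks' theorem \cite{Br} such a graph is $3$-colorable, so
\[\alpha(G)\ge\frac n3=\frac{4r+2}{3}>r+1.\]
In both cases we have a contradiction.

\medskip
{\it Claim 4. The graph $G$ has no clique with $\ell-1$ vertices.}\\
Suppose that $Q$ is such a clique. By Claim 1, every $u\in Q$ has exactly one neighbor $u'$ outside $Q$. For distinct $u,w\in Q$ we have
\[U=N[u]\cup N[w]=Q\cup\{u',w'\}.\]
The first part of Claim 2 forces $u'\neq w'$, and hence $|U|=\ell+1$. Since this holds for all pairs in $Q$, each of the vertices $u'$ has only one neighbor in $Q$. So the only possible edges in $U$ which are not contained in $Q$ are $\{u,u'\}$, $\{w,w'\}$ and $\{u',w'\}$. By Claim 3,
\[e(U)\le\binom{\ell-1}{2}+3<\binom{\ell-1}{2}+\ell-1=\binom{\ell}{2},\]
which contradicts the second part of Claim 2.

\medskip
By Claims 1, 3 and 4 the complex $\D$ satisfies the hypotheses of Lemma \ref{count}. Thus $\HH_r(\D;K)\ne0$, while $\D$ was assumed to be an $r$-forest.
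\end{proof}

\begin{remark}
Flagness cannot be dropped. For $r\ge2$, the cone over the $(r-1)$-skeleton of a simplex is a contractible complex of dimension at most $r$ in which any two vertices span an edge.
\end{remark}

\section{Extremal Flag Complexes}

In Tur\'an's theorem the extremal graph is unique. Here the tree of Example \ref{joins} can be chosen freely, so there are many extremal complexes. We now show that this is the only freedom.

\begin{thm}\label{extremal}
Let $n,r\ge1$ and let $\D$ be a flag $r$-forest on $n$ vertices. The following are equivalent:
\begin{compactenum}
\item $f_1(\D)=t_r(n-1)+n-1$.
\item $\D$ is a Tur\'an join of order $r$.
\end{compactenum}
\end{thm}
\begin{proof}
The implication (2.) $\Rightarrow$ (1.) was seen in Example \ref{joins}. We prove the converse by induction on $n$. By hypothesis $G=G_\D$ has exactly $u_r(n-1)$ edges. If $n\le r+1$, this number is zero. Then $\D$ is a simplex, which is a Tur\'an join with all $a_i\in\{0,1\}$. So we may write $n=r\ell+b+2$, with $\ell\ge1$ and $0\le b<r$.

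By \eqref{average} some vertex $v$ has degree at least $\ell$. Theorem \ref{main} applied to $\D\setminus v$, together with \eqref{step}, shows that $|N(v)|=\ell$ and that $\D\setminus v$ is extremal too. By induction
\[\D\setminus v=T*S_2*\ldots*S_r,\]
where $T$ is a tree with $a_1+1$ vertices, $S_i$ is a discrete set with $a_i$ vertices, and $a_1,\ldots,a_r\in\{\ell,\ell+1\}$. Deleting the $\ell$ vertices of $N(v)$ from the factors, we get
\[\lk_\D v=T'*S_2'*\ldots*S_r'.\]
Since $\D\setminus v$ is contractible, this link is an $(r-1)$-forest by Lemma \ref{links}. Moreover $T'$ has at least one vertex, because $T$ has more than $\ell$ vertices.

Suppose first that some $S_i'$ has no vertices. Then $a_i=\ell$ and $N(v)$ is the vertex set of $S_i$. So $\D$ is obtained by adding $v$ to the discrete set $S_i$, and it is a Tur\'an join.

From now on all the $r$ factors of $\lk_\D v$ have vertices. As $\dim\lk_\D v\le r-1$, the complex $T'$ is discrete. A join of $r$ discrete sets with at least two vertices each contains an octahedral $(r-1)$-sphere, so it is not an $(r-1)$-forest. Hence one of the factors is a single vertex $x$.

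\emph{Case 1. This factor is $T'$.} Then $a_1=\ell$, and $N(v)$ consists of the vertices of $T$ other than $x$. So $\D$ is obtained by attaching $v$ to $T$ as a leaf at $x$, and it is a Tur\'an join.

\emph{Case 2. This factor is $S_i'$, for some $i\ge2$.} Then $N(v)$ contains $a_i-1\ge\ell-1$ vertices of $S_i$. It also contains a vertex $y$ of $T$, since $T$ has an edge and $T'$ has none. Therefore $a_i=\ell$, and $N(v)$ has no further elements. In particular $T'=T\setminus y$ is discrete, so $T$ is the star $y*T'$. We can thus regroup two factors of $\D\setminus v$ as
\[T*S_i=(y*S_i)*T'.\]
Here $y*S_i$ is a tree with $\ell+1$ vertices and $T'$ is a discrete set with $a_1$ vertices. The set $N(v)$ consists of the vertices of the new tree other than $x$, so we are in Case 1.
\end{proof}

In particular, the extremal complexes are contractible and do not depend on the field.

\section{Betti Numbers of Koszul Lie Algebras}

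In this section we prove Weigel's inequality for the two classes of Lie algebras singled out by Blumer. A graded Lie algebra $L$ over $K$ is called Koszul if its enveloping algebra is. In that case the numbers in Question \ref{weigel} are $b_i=\dim_KH^i(L,K)$, and the cohomological dimension is the largest $i$ with $b_i\neq0$.

Let $\D$ be a flag complex on $n\ge 1$ vertices. The right-angled Artin Lie algebra $L_\D$ is generated by the vertices, subject to the relations $[u,w]=0$ for the edges $\{u,w\}$ of $\D$. The \emph{Bestvina--Brady Lie algebra} $B_\D$ is the kernel of the map $L_\D\to K$ sending every vertex to $1$. Let $E_\D$ be the exterior algebra on variables $x_v$, with $v\in V$, modulo the monomials of the nonfaces of $\D$, and set $\omega=\sum_v x_v$. We use two facts from \cite[Section 1]{Bl3}. First, $B_\D$ is Koszul if and only if $\D$ is acyclic over $K$. Second, in that case both $B_\D$ and the Bestvina--Brady group of $\D$ have cohomology ring $E_\D/(\omega)$ over $K$.

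Multiplication by $\omega$ turns $E_\D$ into the augmented cochain complex of $\D$. So, if $\D$ is acyclic, the annihilator of $\omega$ is the ideal $(\omega)$, and
\[(1+t)\sum_{i\ge0}b_it^i=\sum_{i\ge0}f_{i-1}t^i.\]
Thus $b_1=n-1$ and $b_2=f_1-n+1$, and the cohomological dimension of $B_\D$ is $\dim\D$.

\begin{corollary}\label{answer}
Let $\D$ be an acyclic flag complex of dimension $r\ge1$ on $n$ vertices. Then the Betti numbers of $B_\D$ satisfy
\[b_2\le t_r(b_1)\le\frac{r-1}{2r}\,b_1^2.\]
In particular Question \ref{blumer} has a positive answer. Equality holds in \eqref{eqblumer} if and only if $r$ divides $n-1$ and $\D$ is a Tur\'an join of order $r$.
\end{corollary}
\begin{proof}
The first inequality is Theorem \ref{main}, and its cases of equality are given by Theorem \ref{extremal}. For the equitable partition $b_1=a_1+\ldots+a_r$ we have
\[2t_r(b_1)=b_1^2-\sum_{i=1}^r a_i^2\le b_1^2-\frac{b_1^2}{r},\]
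with equality if and only if $r$ divides $b_1$. Finally, with $e=f_1$,
\[(r-1)b_1^2-2rb_2=r(n^2-2e-1)-(n-1)^2.\]
So \eqref{eqblumer} is equivalent to \eqref{eqweigel}. The only acyclic complex of dimension $0$ is a point, for which \eqref{eqblumer} is trivial.
\end{proof}

We turn to the second class. A graded-commutative algebra $A$, generated by finitely many elements of degree $1$, is \emph{universally Koszul} if, for every ideal $I$ generated by linear forms and every $x\in A_1\setminus I$, the ideal $I:x$ is generated by linear forms. This property passes to quotients by linear forms. A graded Lie algebra, finitely generated in degree $1$, is \emph{Bloch--Kato} if all its subalgebras generated in degree $1$ are quadratic. By \cite{Bl1} such a Lie algebra is Koszul, and its cohomology ring is universally Koszul.

Let $t_{r,k}(m)$ be the $k$-th elementary symmetric function of the equitable partition of $m$ into $r$ parts, so that $t_{r,2}(m)=t_r(m)$. It is the largest value of that function on $r$-tuples of nonnegative integers with sum $m$. The next proof transfers to algebras Erd\H{o}s' proof of Tur\'an's theorem \cite{Er}; compare also \cite{Fr}.

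\begin{prop}\label{bk}
Let $A$ be a universally Koszul algebra with $\dim_KA_1=m$ and $A_{r+1}=0$, where $r\ge1$. Then $\dim_KA_k\le t_{r,k}(m)$ for all $k$. In particular \eqref{eqweigel} holds for every Bloch--Kato Lie algebra.
\end{prop}
\begin{proof}
We use induction on $r$. There is nothing to prove if $r=1$, $k\le1$ or $m=0$. Otherwise choose a nonzero $x\in A_1$ for which $\dim_KxA_{k-1}$ is maximal. The ideal $J=0:x$ is generated by linearly independent linear forms $y_1,\ldots,y_s$. The algebra $C=A/J$ is universally Koszul, and $C_i\cong xA_i$ for all $i$. In particular $C_r=0$ and $\dim_KC_1=m-s$. By the choice of $x$ and by induction,
\begin{align*}
\dim_KA_k&\le\dim_KC_k+\sum_{i=1}^s\dim_Ky_iA_{k-1}\le\dim_KC_k+s\dim_KC_{k-1}\\
&\le t_{r-1,k}(m-s)+s\,t_{r-1,k-1}(m-s).
\end{align*}
The last expression is the $k$-th elementary symmetric function of $r$ nonnegative integers with sum $m$, so it is at most $t_{r,k}(m)$.
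\end{proof}

\section{Further Results and Examples}

We close with some other consequences of Theorem \ref{main}. The first one says that every edge beyond the threshold contributes to the top homology.

\begin{corollary}\label{excess}
Let $n,r\ge 1$ and let $\D$ be a flag complex of dimension at most $r$ on $n$ vertices. Then
\[\dim_K\HH_r(\D;K)\ge f_1(\D)-t_r(n-1)-n+1.\]
\end{corollary}
\begin{proof}
We use induction on the left hand side. If it is zero, this is Theorem \ref{main}. Otherwise pick an $r$-face in the support of a nonzero $r$-cycle. Remove from $\D$ one edge of this face, together with all the faces containing that edge. The result is a flag complex on the same vertices, with one edge fewer and with a strictly smaller space of $r$-cycles.
\end{proof}

Equality holds for connected graphs when $r=1$, and for the octahedral $r$-sphere for every $r$.

Next, let $I=I(G)$ be the edge ideal of a graph $G$ in $S=K[x_1,\ldots,x_n]$. The inequality $\reg S/I\le\dim S/I$ always holds, and it must be an equality if $G$ is sparse enough.

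\begin{corollary}\label{ideals}
Suppose that $I$ has height $c$ and that $\reg S/I<d$, where $d=\dim S/I\ge2$.
\begin{compactenum}
\item If $c=c_1+\ldots+c_{d-1}$ is an equitable partition, then $I$ has at least $\sum_i\binom{c_i+1}{2}$ minimal generators.
\item If $D$ is the maximum degree of $G$, then $c\le(d-1)D$.
\end{compactenum}
\end{corollary}
\begin{proof}
Set $r=d-1$. By Hochster's formula \cite[Theorem 5.5.1]{BH} the independence complex of $G$ is an $r$-forest. Since $n-1=c+r$, the numbers $c_i+1$ form an equitable partition of $n-1$. So (1.) is Theorem \ref{main}.

For (2.) set $\ell=D+1$ and assume $c>rD$, that is, $n\ge r\ell+2$. An induced subgraph on $r\ell+2$ vertices has at most $(r\ell+2)(\ell-1)/2=u_r(r\ell+1)-1$ edges. Its independence complex is still an $r$-forest, which contradicts Theorem \ref{main}.
\end{proof}

\begin{example}
The disjoint union of one isolated vertex and $d-1$ cliques with $D+1$ vertices attains both bounds of Corollary \ref{ideals}. The second bound, unlike the first, is also attained outside the class of Tur\'an joins. Let $G$ be the $7$-cycle. The facets of its independence complex $\D$ are the triples $\{i,i+2,i+4\}$, with $i$ taken modulo $7$. The edge $\{i,i+4\}$ lies in only one of them, so $\D$ is a $2$-forest. Here $d=3$, $D=2$ and $c=4=(d-1)D$. However, $\D$ has $14$ edges, while $t_2(6)+6=15$.
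\end{example}

\begin{corollary}
Consider $n\ge 1$ nonempty convex sets in $\mathbb{R}^r$, where $r\ge1$. Suppose that any pairwise intersecting subfamily has a common point, and that no point lies in $r+2$ of the sets. Then at most $t_r(n-1)+n-1$ pairs of the sets intersect.
\end{corollary}
\begin{proof}
By the two hypotheses, the nerve of the family is a flag complex of dimension at most $r$. The nerve of a finite family of convex sets in $\mathbb{R}^r$ has no homology in dimension $r$ or higher, by Wegner \cite{Wg} (see also \cite[Section 2]{BK}). So Theorem \ref{main} applies.
\end{proof}

\begin{remark}
For boxes with edges parallel to the axes, Eckhoff's theorem \cite{Ec} bounds all the face numbers of the nerve, whatever its dimension. Our proof bounds only the number of edges. We have not determined whether Tur\'an joins maximize every $f_i$ among flag $r$-forests on $n$ vertices, for all $n$ and $r$.
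\end{remark}

\end{document}
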